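# The optimal mechanism for any number of independent exponential goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine a revenue-maximizing mechanism for selling any number of goods to an additive buyer whose values are independent exponential variables with arbitrary rates. The mechanism offers the grand bundle and a one-parameter family of lotteries, priced by an explicit recursion. The problem was previously solved for two goods and for equal rates. The result extends to Erlang values. It also gives an exact test for the optimality of pure bundling, and shows that three exponential goods can require an uncountable menu.

## 1. Introduction

A seller has $m$ goods and faces one additive, risk-neutral buyer. The values $x_1,\dots,x_m$ are independent, and $x_j$ is exponential with rate $\lambda_j$. The seller maximizes expected revenue over all incentive compatible, individually rational mechanisms, including randomized ones.

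### Previous results

- Daskalakis, Deckelbaum and Tzamos [2, 3] solved the case $m=2$. The optimal menu consists of the grand bundle and at most one lottery.
- Giannakopoulos [5] proved that pure bundling is optimal for every $m$ when all rates are equal.
- For unequal rates, [5] gives an upper bound on the revenue. It shows that separate selling is within a factor $e$ of optimal, and that the lottery PROPORTIONAL is within a factor $\frac1m\sum_j\lambda_{\max}/\lambda_j$.

The general optimality criteria of [2, 3] require a candidate mechanism and a proof of multidimensional stochastic dominance. To my knowledge, neither was available for $m\ge3$ goods with arbitrary rates. We supply both. We do not treat the uniform distribution, which is the other setting of [5].

### New results

Put $a_j=1/\lambda_j$, order the goods so that $a_1\le\dots\le a_m$, and set $a_0=0$. For $y\in\mathbb R_+^k$, $\theta\in\mathbb R$ and $0\le i\le k$, write
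$$|y|=\sum_{j\le k}y_j,\qquad \ell_i(y)=\sum_{j\le i}a_jy_j,\qquad \theta_i=\theta-\sum_{i<j\le k}y_j .$$

We define functions $P_k:(k,\infty)\to\mathbb R$ recursively, starting from $P_0\equiv0$. Given $P_i$ with $i<m$, put
$$P_i^*(q)=\sup_{s>i}\,(P_i(s)-qs),\qquad Q_i(s)=\min_{a_i\le q\le a_{i+1}}\big(qs+P_i^*(q)\big)\quad(s\in\mathbb R). \tag{1}$$
Let
$$Z_k(p,\theta)=\{y\in\mathbb R_+^k:\ |y|<\theta,\ \ \ell_k(y)<p,\ \ \ell_i(y)<Q_i(\theta_i)\text{ for }1\le i<k\}.$$
For $\theta>k$, let $P_k(\theta)$ be the least solution $p$ of
$$\int_{Z_k(p,\theta)}(\theta-|y|)\,e^{-|y|}\,dy=\theta-k. \tag{2}$$

**Theorem 1.** *The functions $P_k$ are well defined and concave. For every $m$ and all rates, the following menu maximizes revenue:*

- *nothing, at price $0$;*
- *for each $1\le i<m$ and $q\in[a_i,a_{i+1}]$, the lottery that gives each good $j$ with probability $\min(1,q\lambda_j)$, at price $(m+1)q+P_i^*(q)$;*
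- *the grand bundle, at price $P_m(m+1)$.*

For example, $P_1(\theta)=a_1(\theta-1)$. The lottery with $i=1$ and $q=a_1$ has the allocation of PROPORTIONAL and costs $m/\lambda_{\max}$. For $m=2$ it is the lottery of [2]. For equal rates every lottery is the grand bundle, which recovers the theorem of [5].

**Corollary 2 (Erlang values).** *Let the values be independent gamma variables with arbitrary integer shapes $n_j$ and rates $\lambda_j$. Regard good $j$ as $n_j$ exponential pieces of rate $\lambda_j$. The menu of Theorem 1 for the pieces is an optimal menu for the original goods.*

**Corollary 3 (pure bundling).** *For exponential goods, let $r_k$ be the hazard rate of $x_1+\dots+x_k$, and let $p^*$ be an optimal price for the grand bundle sold alone. Pure bundling is optimal among all mechanisms if and only if*
$$p^*\,r_k(p^*)\le m+1-k\qquad\text{for }k=1,\dots,m-1 .$$

**Corollary 4 (menu size).** *For three exponential goods with means $1,1,3$, every optimal mechanism uses uncountably many different lotteries.*

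### Method

We use the signed-measure formulation of revenue from [2, 3, 7]. Equation (2) is an analogue of the slice conditions of Giannakopoulos and Koutsoupias [6].

The required stochastic dominance comes from showing that a certain multivariate monotone regression is a convex function. Convexity reduces the dominance to a statement about a boundary layer, which follows by induction on the dimension. This strategy is inspired by the work of Alter, Caselles and Chambolle [1] on convex calibrable sets. No result from these papers is needed in the proofs.

## 2. Preliminaries

The variables $y_j=x_j/a_j$ are independent standard exponentials. On $\mathbb R_+^k$, for any $k$, define
$$d\gamma=e^{-|y|}dy,\qquad d\nu_\theta=(|y|-\theta)\,d\gamma .$$

The buyer's utility $u(y)$ in any mechanism is nonnegative and convex, with $0\le\partial_ju\le a_j$. The payment is $y\cdot\nabla u-u$ almost everywhere. Integration by parts gives $\int y_j\partial_ju\,d\gamma=\int(y_j-1)u\,d\gamma$, so
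$$\operatorname{Rev}(u)=\int_{\mathbb R_+^m}u\,d\nu_{m+1}. \tag{3}$$

For $B\subseteq\mathbb R_+^k$, let $B_v\subseteq\mathbb R_+^i$ be its section at $v=(y_{i+1},\dots,y_k)$. By Fubini's theorem,
$$\nu_\theta(B)=\int\nu_{\theta_i}(B_v)\,d\gamma(v). \tag{4}$$

An *up-set* is a Borel set $A\subseteq\mathbb R_+^k$ with $A+\mathbb R_+^k\subseteq A$. Call a set $D$ *$\theta$-tame* if $\nu_\theta(D\setminus A)\le0$ for every up-set $A$.

Disjoint unions of $\theta$-tame sets are $\theta$-tame. By (4), a set is $\theta$-tame if almost all of its sections are $\theta_i$-tame.

## 3. Monotone regression preserves convexity

Write $\Pi_{\mathcal K}$ for the projection onto a closed convex cone $\mathcal K$ in a Hilbert space, and $\mathcal K^\circ$ for its polar cone. We compute the projection onto an intersection from the individual projections. A related scheme for monotone regression appears in [4].

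**Lemma 5.** *Let $\mathcal K=\mathcal K_1\cap\dots\cap\mathcal K_k$ be an intersection of closed convex cones, and let $h=\Pi_{\mathcal K}w$. Define $H_0=0$ and*
$$H_{n+1}=\Pi_{\mathcal K_k}\cdots\Pi_{\mathcal K_1}(H_n+w).$$
*Then $H_n/n\to h$.*

*Proof.* Let $r_{n,j}\in\mathcal K_j^\circ$ be the residual of the $j$-th projection in round $n$, and put $X_n=\|H_n+w\|$. Then
$$H_{n+1}=H_n+w-\sum_jr_{n,j},\qquad \|H_{n+1}\|^2=X_n^2-\sum_j\|r_{n,j}\|^2 .$$
Since $\langle r_{n,j},h\rangle\le0$, we have $\langle H_n,h\rangle\ge n\langle w,h\rangle=n\|h\|^2$. It therefore suffices to prove that $\limsup X_n/n\le\|h\|$.

Fix $\varepsilon>0$. The cone $\mathcal K^\circ$ is the closure of $\sum_j\mathcal K_j^\circ$. Hence $w=h+\sum_jv_j+v$ with $v_j\in\mathcal K_j^\circ$ and $\|v\|\le\varepsilon$.

Because $H_{n+1}+\sum_{i>j}r_{n,i}\in\mathcal K_j$, we have $\langle H_{n+1},v_j\rangle\le\|v_j\|\sum_i\|r_{n,i}\|$. Thus
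$$2\langle H_{n+1},w\rangle\le2(\|h\|+\varepsilon)X_n+\sum_i\|r_{n,i}\|^2+k\Big(\sum_j\|v_j\|\Big)^2 .$$
It follows that
$$X_{n+1}^2\le X_n^2+2(\|h\|+\varepsilon)X_n+c_\varepsilon$$
for a constant $c_\varepsilon$. Hence $X_{n+1}\le\max(X_n,c_\varepsilon/(2\varepsilon))+\|h\|+2\varepsilon$, and $\limsup X_n/n\le\|h\|+2\varepsilon$. ∎

Let $\Omega\subseteq(0,\infty)^k$ be a nonempty open convex up-set. In $L^2(\Omega,\gamma)$, let $\mathcal K_j$ be the cone of functions that are nonincreasing on almost every line in direction $e_j$. Let $h_\Omega$ be the projection of $w(y)=|y|$ onto $\mathcal K=\bigcap_j\mathcal K_j$.

For bounded Lipschitz $\psi$ and small $\varepsilon$, both functions $h_\Omega\pm\varepsilon\psi(h_\Omega)$ lie in $\mathcal K$. So $w-h_\Omega$ is orthogonal to every such $\psi(h_\Omega)$. Under $\gamma$ normalized on $\Omega$, this says
$$h_\Omega=\mathbb E[w\mid h_\Omega]. \tag{5}$$
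In particular, all moments of $h_\Omega$ are finite.

For an up-set $A$, the functions $-1_A$ and $1-1_A$ lie in $\mathcal K$. Therefore
$$\int_{\Omega\cap A}(w-h_\Omega)\,d\gamma\ \ge\ 0\ \ge\ \int_{\Omega\setminus A}(w-h_\Omega)\,d\gamma . \tag{6}$$

**Lemma 6.** *The function $h_\Omega$ has a convex version. For $\Omega_p=\{y\in(0,\infty)^k:\ell_k(y)>p\}$, the function $h_{\Omega_p}(y)$ is jointly convex in $(y,p)$.*

*Proof.* Let $F\ge0$ be convex on $\Omega$ and bounded by a multiple of $1+|y|$. Fix $j$ and define
$$G(y)=\int_0^\infty F(y+se_j)e^{-s}ds,$$
$$F^\downarrow(y)=\inf_{s\ge0}F(y-se_j),\qquad c(y)=\inf_{s\in\mathbb R}G(y+se_j).$$
The infima range over points of $\Omega$. We claim that
$$\Pi_{\mathcal K_j}F=\max(F^\downarrow,c). \tag{7}$$

It suffices to check this on one line $(\tau,\infty)$ with weight $e^{-t}$. There $c$ is constant and $F$ extends continuously to $\tau$. The function $G$ is convex, and $G'=G-F$. Let $t^*\in[\tau,\infty]$ be the first point at which $G'\ge0$.

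On $[\tau,t^*)$ we have $F>G\ge c$. Moreover $F$ is nonincreasing there. Indeed, once a convex function has increased it keeps increasing, and this forces $G\ge F$. If $t^*<\infty$, then $F(t^*)\le G(t^*)=c$.

So the right side of (7) equals $F$ before $t^*$ and $c$ after $t^*$, and it is nonincreasing. The residual $r=(F-c)1_{[t^*,\infty)}$ satisfies
$$\int_t^\infty r(s)e^{-s}ds=e^{-t}(G(t)-c)\ge0\qquad(t\ge t^*),$$
with equality at $t^*$. Thus $r$ has total integral zero and nonnegative tail integrals, so it lies in the polar cone. It is also orthogonal to $\max(F^\downarrow,c)$. This proves (7).

The function $G$ is an average of translates of $F$, so it is convex on $\Omega$. Partial minimization preserves convexity, so $F^\downarrow$ and $c$ are convex. Hence $\Pi_{\mathcal K_j}F$ is convex. It lies between $0$ and $\max(F,G)$, so it is again bounded by a multiple of $1+|y|$.

All the iterates $H_n$ of Lemma 5 are therefore convex. A subsequence of $H_n/n$ converges to $h_\Omega$ almost everywhere. Convex functions that converge to finite limits on a dense subset of an open convex set converge everywhere on it, and the limit is convex [8, Theorem 10.8]. This proves the first assertion.

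The set $\{(y,p):y\in\Omega_p\}$ is convex, and the operations in (7) also preserve joint convexity in $(y,p)$. So the iterates are jointly convex. Given any three values of $p$, pass to the limit along a common subsequence. This proves the second assertion. ∎

From now on $h_\Omega$ denotes the convex version. It is continuous and nonincreasing in every coordinate.

## 4. A variational definition of the prices

We now define $P_k$ by a minimization problem. Section 6 shows that this definition agrees with (2).

For $1\le k\le m$ and $p\in\mathbb R$, let
$$M_k(p)=\inf\Big\{\frac1{\gamma(A)}\int_A|y|\,d\gamma:\ A\subseteq\{\ell_k\ge p\}\text{ an up-set},\ \gamma(A)>0\Big\}.$$
This function has three properties.

- We have $M_k(p)\ge\max(k,p/a_k)$ and $M_k(0)=k$. For the bound $k$, note that each nonempty coordinate section of an up-set is a half-line, on which the coordinate has mean at least $1$.
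- We have $M_k(p)\le M_k(p+a_k\varepsilon)\le M_k(p)+\varepsilon$ for $\varepsilon>0$. For the second inequality, translate $A$ by $\varepsilon e_k$.
- $M_k$ is convex. Indeed, (6) gives $M_k(p)\ge\inf h_{\Omega_p}$. Applying (5) to the up-sets $\{h_{\Omega_p}<s\}$ gives equality. Convexity then follows from Lemma 6.

For $\theta>k$, define
$$P_k(\theta)=\max\{p:M_k(p)\le\theta\}.$$
Then $P_k$ is positive and concave, and $P_k(\theta+\varepsilon)\ge P_k(\theta)+a_k\varepsilon$. The three properties also give
$$\text{some up-set }A\subseteq\{\ell_k\ge p\}\text{ has }\nu_\theta(A)<0\iff\theta>k\text{ and }p<P_k(\theta). \tag{8}$$

Keep $P_0\equiv0$, define $P_i^*$ as in (1), and put
$$\bar p_k(\theta)=a_k\theta+P_{k-1}^*(a_k).$$

**Lemma 7.** *For $\theta>k\ge1$ we have $P_k(\theta)<\bar p_k(\theta)<\infty$. Consequently $P_k^*(a_k)\le P_{k-1}^*(a_k)\le0$.*

*Proof.* For $k=1$ we have $P_1(\theta)=a_1(\theta-1)$ and $\bar p_1(\theta)=a_1\theta$.

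Let $k\ge2$. By induction, $P_{k-1}^*(a_k)\le P_{k-1}^*(a_{k-1})\le0$. Take an up-set $A\subseteq\{\ell_k\ge\bar p_k(\theta)\}$, with section $A_t$ at $y_k=t$. On $A_t$,
$$\ell_{k-1}\ge a_k(\theta-t)+P_{k-1}^*(a_k).$$
The right side is at least $P_{k-1}(\theta-t)$ whenever $\theta-t>k-1$. By (8), $\nu_{\theta-t}(A_t)\ge0$ for all $t$.

For $t\ge\theta+1$ we have the stronger bound $\nu_{\theta-t}(A_t)\ge\gamma(A_t)$. Since $\gamma(A_t)$ is nondecreasing in $t$, (4) gives $\nu_\theta(A)\ge e^{-\theta-1}\gamma(A)$. Hence $M_k(\bar p_k(\theta))>\theta$, as required. ∎

So $P_i^*(q)$ is finite for $q\ge a_i$. It equals $+\infty$ for $q<a_i$, because $P_i$ has slope at least $a_i$. Since $P_i^*$ is lower semicontinuous, the minimum defining $Q_i$ in (1) is attained.

The function $Q_i$ is concave, has slopes in $[a_i,a_{i+1}]$, and satisfies $Q_i\ge P_i$ on $(i,\infty)$. In particular, $Q_0(s)=\min(0,a_1s)$. We also need the following fact.

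**(Q)** *If the minimum defining $Q_i(s)$ is not attained at $q=a_{i+1}$, then $s\ge i$. If moreover $s>i$, then $Q_i(s)=P_i(s)$.*

Indeed, in this case the minimizer is a local minimizer of the convex function $q\mapsto qs+P_i^*(q)$ on $\mathbb R$, and hence a global one. By biconjugation, the global infimum is $P_i(s)$ for $s>i$ and $-\infty$ for $s<i$.

## 5. The selling regions

Fix $k$ and $\theta$. For $y\in\mathbb R_+^k$ and $0\le i<k$, put
$$b_i(y)=\sum_{i<j\le k}a_jy_j+Q_i(\theta_i).$$
Define
$$g(y)=\min_{0\le i<k}b_i(y),\qquad C_k(p,\theta)=\{g\ge p\}.$$

Each $b_i$ is concave. Since $Q_i$ has slopes in $[0,a_{i+1}]$, each $b_i$ is nondecreasing in all the directions $e_j$ and $e_k-e_j$, and is $a_k$-Lipschitz in $y_k$. The same holds for $g$. Moreover,
$$g\le b_0\le\ell_k,\qquad g\le b_{k-1}\le\bar p_k(\theta).$$
Thus $C_k(p,\theta)$ is a closed convex up-set contained in $\{\ell_k\ge p\}$.

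We call the sets $C_i(P_i(s),s)$ with $s>i\ge1$ *cells*. By (8),
$$\nu_s(A)\ge0\quad\text{for every up-set }A\subseteq C_i(P_i(s),s). \tag{9}$$

Partition $\{g<\bar p_k(\theta)\}$ into sets $D_0,\dots,D_{k-1}$, according to the largest index $i$ with $b_i=g$.

**Lemma 8.** *On $D_0$ we have $|y|\le\theta$ and $g=\ell_k$. For $i\ge1$ and almost every $(y_{i+1},\dots,y_k)$, the section of $D_i$ is either empty or the cell $C_i(P_i(\theta_i),\theta_i)$. The function $g$ is constant on this section.*

*Proof.* Let $y\in D_i$, and suppose that the minimum defining $Q_i(\theta_i)$ is attained at $q=a_{i+1}$. Then
$$b_i(y)=\sum_{i+1<j\le k}a_jy_j+a_{i+1}\theta_{i+1}+P_i^*(a_{i+1}).$$
If $i=k-1$, this equals $\bar p_k(\theta)$. If $i<k-1$, it is at least $b_{i+1}(y)$, by Lemma 7. Both cases contradict $y\in D_i$.

So (Q) applies at $s=\theta_i$. For $i=0$ this gives the first claim.

For $i\ge1$, the value of $b_i$ depends only on $(y_{i+1},\dots,y_k)$. So do the conditions $b_i<\bar p_k(\theta)$ and $b_i<b_j$ for $j>i$. The remaining conditions, $b_j\ge b_i$ for $j<i$, say exactly that
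$$(y_1,\dots,y_i)\in C_i(Q_i(\theta_i),\theta_i).$$
Outside the null set $\{\theta_i=i\}$, (Q) gives $\theta_i>i$ and $Q_i(\theta_i)=P_i(\theta_i)$. ∎

The main step is to show that every cell has signed measure zero.

**Proposition 9.** *Let $\theta>k\ge1$ and $p\le P_k(\theta)$. Then $C_k(p,\theta)$ is $\theta$-tame. Its $\nu_\theta$-measure is negative if $p<P_k(\theta)$, and zero if $p=P_k(\theta)$.*

*Proof.* We use induction on $k$.

For $k=1$ the set is $[t,\infty)$ with $t=\max(p,0)/a_1\le\theta-1$. Its measure is $(t+1-\theta)e^{-t}\le0$. The density of $\nu_\theta$ is first negative and then positive, so every initial segment has nonpositive measure. This proves the case $k=1$.

Let $k\ge2$, and first assume $p<P_k(\theta)$. Write $C=C_k(p,\theta)$, $\nu=\nu_\theta$ and $\bar p=\bar p_k(\theta)$. By Lemma 7, $p<\bar p$. By (8), there is an up-set $A\subseteq\{\ell_k\ge p\}$ with $\nu(A)<0$.

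**Step 1: $\nu(A\cap C)<0$.**

The set $A\setminus C=A\cap\{g<p\}$ misses $D_0$, because $g=\ell_k$ there. By Lemma 8, almost every section of its intersection with $D_i$, $i\ge1$, is empty or an up-set inside a cell. So $\nu(A\setminus C)\ge0$ by (9) and (4). This proves the step.

In particular, the interior $\Omega$ of $C$ is nonempty. It differs from $C$ by a null set. Put
$$h=h_\Omega-\theta .$$
By (6) and Step 1, $h$ is negative somewhere. We will prove that $h\le0$ everywhere.

**Step 2: there is $R>0$ such that $h\le0$ on $\Omega\cap\{y_k\ge R\}$.**

Let $B=\{h<0\}$, a nonempty open up-set. By (5), $\nu(B)=-\int h_-\,d\gamma$, where $h_\pm=\max(\pm h,0)$.

For $j<k$, compress $B$ as follows. Consider a segment of $\mathbb R_+^k$ on which $y_j+y_k=s$ and all other coordinates are fixed. Let $L$ be the length of the part of $B$ in this segment, measured in $y_j$. Replace that part by $\{y_j<L\}$. This operation has four properties.

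- It preserves $\nu$, because $|y|$ is constant on each segment.
- The new set lies in $C$, because $g$ is nondecreasing in direction $e_k-e_j$.
- The new set is an up-set. Indeed, $L$ is nondecreasing in the other coordinates. Also, the section at $s+\varepsilon$ contains the section at $s$ plus $[0,\varepsilon]$. So $L(s+\varepsilon)\ge L(s)+\varepsilon$ whenever $L(s)>0$.
- If the old set contains $z+\mathbb R_+^k$, the new set contains $z'+\mathbb R_+^k$, where $z'=z-z_je_j+(z_j+1)e_k$.

Compress successively for $j=1,\dots,k-1$. The result is an up-set $B'\subseteq C$ that contains $\{y_k\ge R\}$ for some $R>0$. By (6),
$$\int_{B'}h\,d\gamma\le\nu(B')=\nu(B)=-\int h_-\,d\gamma .$$
This forces $h\le0$ almost everywhere on $B'$. Continuity of $h$ completes the step.

**Step 3: there is $t_1>0$ such that $C\setminus W$ is $\theta$-tame, where**
$$W=\{y\in\Omega:\ g(y)=\bar p,\ y_k\ge t_1\}.$$

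Since $\nu(A)<0$, some $t_1>0$ has $\nu_{\theta-t_1}(A_{t_1})<0$. By (8),
$$\theta-t_1>k-1,\qquad p<a_kt_1+P_{k-1}(\theta-t_1). \tag{10}$$

Let $0\le t<t_1$, and suppose that the section of $C$ at $y_k=t$ is nonempty. By the definition of $g$, this section equals $C_{k-1}(p-a_kt,\theta-t)$, and
$$p-a_kt\le Q_{k-1}(\theta-t).$$
We claim that $p-a_kt\le P_{k-1}(\theta-t)$. Take a supergradient $q$ of $P_{k-1}$ at $\theta-t$. It satisfies $q\ge a_{k-1}$.

- If $q\le a_k$, then $Q_{k-1}(\theta-t)=P_{k-1}(\theta-t)$, and the claim follows.
- If $q>a_k$, then $P_{k-1}(\theta-t_1)\le P_{k-1}(\theta-t)-a_k(t_1-t)$, and the claim follows from (10).

By induction the section is $(\theta-t)$-tame. Hence $C\cap\{y_k<t_1\}$ is $\theta$-tame.

Up to a null set, the rest of $C\setminus W$ is $\{p\le g<\bar p,\ y_k\ge t_1\}$. Its part in $D_0$ is tame because $|y|\le\theta$ there. By Lemma 8, its part in $D_i$, $i\ge1$, has sections that are empty or whole cells. Cells are tame by induction. This proves the step.

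**Step 4: $h\le0$ on $\Omega$.**

Choose $0<\delta<\min(t_1,(\bar p-p)/a_k)$. For $y\in W$, the point $y-\delta e_k$ has positive coordinates and satisfies $g>p$, so it lies in $\Omega$. By Step 2, $h(y+Re_k)\le0$.

Convexity of $h$ on the segment from $y-\delta e_k$ to $y+Re_k$ now gives
$$h_+(y)\le\kappa^{-1}h_+(y-\delta e_k)\quad(y\in W),\qquad\text{where }\kappa=1+\delta/R>1. \tag{11}$$

Let $I_n=\int_\Omega h_+^n\,d\gamma$ for $n\ge1$. These numbers are finite. The sublevel sets of $h_+^n$ are up-sets, so Step 3 and integration over levels give $\int_{\Omega\setminus W}h_+^n\,d\nu\le0$. Using (5) for the two equalities, and (11) followed by a translation for the second inequality, we obtain
$$
\begin{aligned}
I_{n+1}=\int_\Omega h_+^n\,d\nu&\le\int_W|y|\,h_+^n\,d\gamma\\
&\le\kappa^{-n}\int_\Omega(|y|+\delta)\,h_+^n\,d\gamma=\kappa^{-n}\big(I_{n+1}+(\theta+\delta)I_n\big).
\end{aligned}
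$$

If $h_+\not\equiv0$, this gives $I_{n+1}/I_n\le(\theta+\delta)/(\kappa^n-1)\to0$. But $I_{n+1}/I_n$ is positive, and it is nondecreasing by Cauchy–Schwarz. This contradiction shows that $h\le0$.

**Conclusion.** For every up-set $A'$, (6) gives
$$\nu(C\setminus A')\le\int_{\Omega\setminus A'}h\,d\gamma\le0 .$$
So $C$ is tame. Also $\nu(C)=\int h\,d\gamma<0$.

Finally, $C_k(P_k(\theta),\theta)$ is the decreasing intersection of the sets $C_k(p,\theta)$ with $p<P_k(\theta)$. It is tame by dominated convergence, so its measure is at most $0$. By (9), its measure is at least $0$. ∎

## 6. Proof of Theorem 1

**The recursion.** Let $\theta>k$ and $p\le P_k(\theta)$. The complement of $C_k(p,\theta)$ is the union of the sets $D_i\cap\{g<p\}$.

For $i\ge1$ these sets have $\nu_\theta$-measure zero, by Lemma 8 and Proposition 9. Since $b_i-\ell_k=Q_i(\theta_i)-\ell_i$, the set $D_0\cap\{g<p\}$ equals $Z_k(p,\theta)$ up to a null set. As $\nu_\theta(\mathbb R_+^k)=k-\theta$, we get
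$$\nu_\theta(C_k(p,\theta))=\int_{Z_k(p,\theta)}(\theta-|y|)\,d\gamma-(\theta-k).$$

By Proposition 9, $P_k(\theta)$ is the least solution of (2). So the two definitions of $P_k$ agree, by induction on $k$.

**The buyer's utility.** Take $k=m$, $\theta=m+1$ and $p=P_m(m+1)$. The lottery $(i,q)$ gives utility $\ell_i(y)-q\theta_i-P_i^*(q)$. Its maximum over $q$ is
$$\ell_i-Q_i(\theta_i)=\ell_m-b_i .$$
The bundle gives $\ell_m-p$, and buying nothing gives $0\le\ell_m-b_0$, with equality on $D_0$.

Hence the utility $u^*$ induced by the menu equals:

- $0$ on $D_0\cap\{g<p\}$;
- $\ell_i-Q_i(\theta_i)$ on $D_i\cap\{g<p\}$, for $1\le i<m$;
- $\ell_m-p$ on the cell $C_m(p,m+1)$.

**Optimality.** Let $u$ be the utility of any mechanism, and put $\varphi=u-u^*$.

On $D_0\cap\{g<p\}$ we have $\varphi\ge0$ and $|y|\le m+1$. So this region contributes at most $0$ to $\int\varphi\,d\nu_{m+1}$.

Up to a null set, the rest of the orthant is partitioned into cells. On an $i$-dimensional cell $C=C_i(P_i(s),s)$, the function $u^*$ is $\ell_i$ plus a constant. Since $\partial_ju\le a_j$, the function $\varphi$ is nonincreasing on $C$. Thus each set $A^t=C\cap\{\varphi\le t\}$ is an up-set. Using $\nu_s(C)=0$ and (9),
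$$\int_C\varphi\,d\nu_s=\int_0^\infty\nu_s(C\setminus A^t)\,dt-\int_{-\infty}^0\nu_s(A^t)\,dt=-\int_{\mathbb R}\nu_s(A^t)\,dt\le0. \tag{12}$$

Integrate (12) over the remaining coordinates and sum over $i$. By (3), $\operatorname{Rev}(u)\le\operatorname{Rev}(u^*)$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** A mechanism for the gamma goods gives a mechanism for the pieces with the same revenue: add up the reported values of each good's pieces, and allocate those pieces together. So the optimal revenue for the pieces is an upper bound.

The menu of Theorem 1 gives pieces of equal rate equal probabilities. It is therefore a menu for the original goods, and it attains the bound. ∎

**Proof of Corollary 3.** Let $S_k=x_1+\dots+x_k$. By (3) for $k$ goods,
$$p\Pr(S_k\ge p)=\int(\ell_k-p)_+\,d\nu_{k+1}.$$
Differentiating in $p>0$ shows that, on $\mathbb R_+^k$,
$$\nu_\theta(\ell_k\ge p)=\Pr(S_k\ge p)\,\big(k+p\,r_k(p)-\theta\big). \tag{13}$$
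The first-order condition for $p^*$ is $p^*r_m(p^*)=1$.

*Sufficiency.* Suppose the stated inequalities hold. By (13), $M_k(p^*)\le m+1$, so $P_k(m+1)\ge p^*$ for all $1\le k\le m$.

The lottery $(i,q)$ costs $(m+1)q+P_i^*(q)\ge P_i(m+1)\ge p^*$. It remains to identify the bundle price. In dimension $m$ with $\theta=m+1$, we have
$$b_i\ge b_i(0)=Q_i(m+1)\ge p^*\qquad(1\le i<m).$$
Also $b_0\ge\min(\ell_m,a_1(m+1))$, and $a_1(m+1)>P_1(m+1)\ge p^*$. Therefore $C_m(p^*,m+1)=\{\ell_m\ge p^*\}$.

This set has $\nu_{m+1}$-measure zero by (13). Proposition 9 then gives $P_m(m+1)=p^*$. Every lottery is thus dominated by the bundle, and pure bundling is optimal.

*Necessity.* Suppose the inequality fails for some $k<m$. Starting from pure bundling at $p^*$, also offer the goods $1,\dots,k$ at price $p^*-\varepsilon$. Put $\rho=\sum_{j>k}a_jy_j$.

The increase in utility lies in $[0,\varepsilon]$. It vanishes unless $\rho<\varepsilon$ and $\ell_k>p^*-\varepsilon$, and it equals $(\varepsilon-\rho)_+$ when $\ell_k\ge p^*$. By (3), the revenue changes by
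$$c\,\varepsilon^{m-k+1}\,\nu_{m+1}\big(\{y\in\mathbb R_+^k:\ell_k\ge p^*\}\big)+O(\varepsilon^{m-k+2}),$$
where $c>0$ is a constant. By (13), this is positive for small $\varepsilon$. ∎

**Proof of Corollary 4.** With $a_1=a_2=1$ we have $Q_1(s)=s-1$. Hence $C_2(p,\theta)=\{|y|\ge p\}$ for $p\le\theta-1$. This set has $\nu_\theta$-measure zero when $p+1+\frac1{p+1}=\theta$, so
$$P_2(\theta)=\tfrac12\big(\theta+\sqrt{\theta^2-4}\big)-1 .$$

This function is strictly concave, and $P_2'(4)\in(1,3)$. So $Q_2=P_2$ near $4$. Since $M_3(3)\le M_3(0)+1=4$, we also have
$$P_3(4)\ge3>1+\sqrt3=P_2(4).$$

Write $y=(z,t)$ with $z\in\mathbb R_+^2$. For all small $t$ we therefore have $b_2=3t+P_2(4-t)<P_3(4)$. The section at such a $t$ consists of the cell $\{|z|\ge P_2(4-t)\}$ and its complement, which lies in the section of $Z_3(P_3(4),4)$.

Let $u$ be optimal, and put $\varphi=u-u^*$. Equality must hold throughout the optimality proof of Theorem 1. So $u=0$ on $Z_3(P_3(4),4)$, and (12) is an equality on the cell for almost every small $t$.

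Fix such a $t$, and put $\theta=4-t$ and $P=P_2(\theta)$. By continuity, $\varphi=0$ on $\{|z|=P\}$. The function
$$E(s)=\int_s^\infty(r-\theta)\,r\,e^{-r}dr$$
vanishes at $P$ and is positive for $s>P$. Along a ray $z=s\omega$ with $|\omega|=1$,
$$\int_P^\infty\varphi(s\omega,t)\,(s-\theta)\,s\,e^{-s}ds=\int_P^\infty\partial_s\varphi(s\omega,t)\,E(s)\,ds .$$

Since $\partial_s\varphi\le0$, equality in (12) forces $\varphi=0$ on the cell. By continuity,
$$u(z,t)=|z|-P_2(4-t)$$
on a nonempty open set. There the third good is allocated with probability $P_2'(4-t)/3$, which takes uncountably many values. ∎
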